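# Local actions of the symmetric group on generalized posets of shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a family of posets of shuffles in which any number of words may be shuffled and letters may be repeated. It contains both Greene's posets and the noncrossing partition lattices. Every member carries a local action of the symmetric group whose Frobenius characteristic is the flag symmetric function, and this holds on every interval. The main tool is a tiling of the chains by skew shapes. Tilings generalize the $R^*S$-labelings of Simion and Stanley and give a necessary and sufficient condition in the case of permutation actions. We also show that, in every rank $n\ge4$, the flag symmetric function of a locally self-dual Cohen–Macaulay poset can fail to be Schur positive.

## 0. Introduction

Simion and Stanley [SiSt] proved that Greene's poset of shuffles $W_{MN}$ [Gr] is flag-symmetric, and that $S_{M+N}$ permutes its maximal chains locally with Frobenius characteristic $\omega F_{W_{MN}}$. They deduced this from a theorem on posets with an $R^*S$-labeling. Stanley [St3] had obtained the analogous result for noncrossing partitions, and Hersh [He1] extended it to analogues of types $B$ and $D$.

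Hersh [He2] also studied shuffles with repeated letters and shuffles of several words, and proved that their flag symmetric functions are Schur positive. We know of no local action on these posets in the literature. With repeated letters the method of [SiSt] cannot supply one. The smallest example has $F=2h_2h_1-h_3=e_1^3-e_3$, whereas a local permutation action has an $h$-positive characteristic.

The purpose of this paper is to obtain the action for all of these shuffles, and for a larger family. Section 1 contains the background. In Section 2 we define a poset $W$ from letter multiplicities, a bounding permutation, and two sets of "shielding" letters. In Section 3 we tile $W$ by skew shapes and show that noncrossing partitions are a special case. In Section 4 we prove that every tiled poset has a local action with characteristic $F$ on each interval (Theorem 4.1). The main result, Theorem 4.3, follows. It contains the results of [SiSt] and [St3] on the existence and character of the action, and it says exactly when the action on $W$ can be taken to be a permutation action.

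One would like to dispense with tilings and assume only that the poset is locally rank-symmetric and Cohen–Macaulay. Schur positivity in the Cohen–Macaulay setting was conjectured in [St2]. In Section 5 we show that it fails, even for locally self-dual lattices. The lattice we construct has rank sizes $1,15,14,15,1$.

Several ideas come from elsewhere. The shielding rule is that of the permutree congruences of Pilaud and Pons [PiPo]; see also Reading [Re]. Our normal forms are in the spirit of Cartier and Foata [CaFo]. The locality of Young's seminormal form is classical (cf. [V]). Without shielding, formula (2) below should be regarded as Hersh's. Our descriptions of [He1], [He2] and the conjecture in [St2] are from memory, and no proof depends on them.

## 1. Preliminaries

Let $P$ be a finite ranked poset of rank $n$, with $\hat0$, $\hat1$ and rank function $\rho$. A *flag* is a multichain $t=(\hat0=t_0\le t_1\le\dots\le t_m=\hat1)$. Its *type* is $\gamma=(\gamma_1,\dots,\gamma_m)$, where $\gamma_i=\rho(t_i)-\rho(t_{i-1})$. In Ehrenborg's series $F_P$ [E], the coefficient of $x^\gamma$ is the number of flags of type $\gamma$. If every interval of $P$ is rank-symmetric, then $F_P$ is a symmetric function [St2, Theorem 1.4].

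Let $V$ be the rational vector space with the maximal chains of $P$ as a basis. An action of $S_n$ on $V$ is *local* if, for each maximal chain $c$, the transposition $\sigma_i=(i,i+1)$ sends $c$ to a combination of chains that agree with $c$ outside rank $i$. Let $V_t$ be the span of the maximal chains through a flag $t$ of type $\gamma$. Under a local action, $V_t$ is stable under $S_\gamma=S_{\gamma_1}\times\dots\times S_{\gamma_m}$.

We call a local action *concordant* if every $V_t$ contains the trivial representation of $S_\gamma$ exactly once. We call it *$\omega$-concordant* if the same holds for the sign representation. Twisting by the sign character exchanges the two notions.

**Lemma 1.1.** *A concordant action has Frobenius characteristic $F_P$, and it restricts to a concordant action on every interval of $P$. Hence $F_I$ is symmetric and Schur positive for every interval $I$. An $\omega$-concordant action has characteristic $\omega F_P$.*

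**Proof.** The coefficient of $x^\gamma$ in $\operatorname{ch}V$ is $\dim V^{S_\gamma}$. Since $V$ is the direct sum of the $V_t$ with $t$ of type $\gamma$, this dimension is the number of such flags.

For an interval $[u,v]$, fix saturated chains from $\hat0$ to $u$ and from $v$ to $\hat1$. The maximal chains through both correspond to those of $[u,v]$. Each flag of $[u,v]$ extends by these chains to a flag of $P$ with the same Young subgroup. Thus the restricted action is concordant. $\square$

For a skew shape $\theta=\lambda/\mu$, let $Y(\theta)$ be the interval $[\mu,\lambda]$ of Young's lattice. Its maximal chains are the standard tableaux of shape $\theta$. A flag of $Y(\theta)$ is *semistandard* if no step adds two cells in the same column. Such flags are the semistandard tableaux of shape $\theta$.

We use two known results.

**Proposition 1.2** (Young's seminormal form; see [Ra]). *For a standard tableau $U$ of shape $\theta$, let $r$ be the content of the cell of $i+1$ minus the content of the cell of $i$. Let $U'$ be $U$ with $i$ and $i+1$ exchanged, read as $0$ if it is not standard. Then*
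$$\sigma_iU=\tfrac1r\,U+\left(1+\tfrac1r\right)U' \tag{1}$$
*defines a representation with characteristic $s_\theta$.*

The skew case follows from the straight one by fixing the filling of $\mu$.

**Proposition 1.3** [SiSt, Theorem 4.3]. *Suppose a local action permutes the maximal chains. Then the stabilizer of each chain consists of all permutations preserving the blocks of some set partition of $[n]$. In particular, the characteristic is $h$-positive.*

## 2. Shuffles with repeated and shielding letters

We regard permutations of $[k]$ as words. Let $\operatorname{Inv}(T)$ be the set of pairs $(a,b)$ with $a<b$ such that $b$ precedes $a$ in $T$. Inclusion of these sets defines the weak order, which is a lattice. An *edge* joins two words that differ by exchanging adjacent letters $a<b$, and $(a,b)$ is the *pair* of the edge. The descents and ascents of a word correspond to the edges going down and up from it.

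Fix subsets $L,R\subseteq[k]$. An edge with pair $(a,b)$ is *shielded* if some letter $m$ with $a<m<b$ satisfies one of the following:

- $m\in L$ and $m$ stands to the left of $a$ and $b$;
- $m\in R$ and $m$ stands to the right of $a$ and $b$.

A set $G$ of pairs is *admissible* if $(a,b)\in G$ and $a<m<b$ imply that $(a,m)\in G$ or $(m,b)\in G$. Unions of admissible sets are admissible. A *$G$-wall* is an unshielded edge whose pair lies in $G$. All other edges are *free*. The *$G$-classes* are the connected components of the graph of free edges.

**Lemma 2.1.** *Let $G$ and $G'$ be admissible.*

(a) *Every shortest path between two words of a $G$-class consists of free edges.*

(b) *Every $G$-class is an interval of the weak order. Its minimum is its only word all of whose descents are $G$-walls. Dually, its maximum is its only word all of whose ascents are $G$-walls.*

(c) *The $(G\cup G')$-classes are the nonempty intersections of a $G$-class with a $G'$-class.*

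**Proof.** In a square formed by two disjoint exchanges, opposite edges are both free or both walls.

Consider a hexagon formed by permuting three adjacent letters $a<m<b$. The two edges with pair $(a,m)$ have the same status, and so do the two with pair $(m,b)$. If these four edges are free, then so are the two with pair $(a,b)$. Indeed, a letter shielding $(a,m)$ or $(m,b)$ also shields $(a,b)$. If there is no such letter, then neither pair lies in $G$, and so $(a,b)\notin G$.

Half of a hexagon uses each of the three pairs once. Hence braid moves take free paths to free paths. By Tits' theorem [BjBr, Theorem 3.3.1], any path can be turned into any shortest path with the same ends by braid moves and deletions of backtracking. This proves (a). Part (c) follows, since an edge is free for $G\cup G'$ exactly when it is free for both $G$ and $G'$.

Two free edges going down from a word lie in a square or hexagon with that word on top. By the above, all edges of this polygon are free. Newman's diamond lemma now shows that each class has a unique word with no free descent, and that this word lies below the whole class. The dual argument gives the maximum. Every word between the minimum and the maximum lies on a shortest path joining them, so (a) completes the proof of (b). $\square$

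Now fix positive multiplicities $n_1,\dots,n_k$ with sum $n$, and a word $Z\in S_k$. A *state* is an integer vector $\xi$ with $0\le\xi_a\le n_a$ for all $a$. The letter $a$ is *started* at $\xi$ if $\xi_a>0$, and *unfinished* if $\xi_a<n_a$. Put
$$G(\xi)=\{(a,b): a<b,\ a\text{ is unfinished at }\xi,\ b\text{ is started at }\xi\}.$$
This set is admissible, since every letter is started or unfinished. We write $[T]_\xi$ for the $G(\xi)$-class of $T$.

The *generalized poset of shuffles* $W=W(n_1,\dots,n_k;L,R,Z)$ consists of the pairs $(\xi,[T]_\xi)$ with $T\le Z$. Its order is
$$(\xi,A)\le(\eta,B)\quad\Longleftrightarrow\quad \xi\le\eta\ \text{ coordinatewise and }\ A\cap B\neq\emptyset .$$
The main difficulty is to prove that this relation is transitive.

**Lemma 2.2.** *Let $\xi\le\eta\le\zeta$, and let $A,B,C$ be classes for $G(\xi),G(\eta),G(\zeta)$ respectively. If $A\cap B$ and $B\cap C$ are nonempty, then so is $A\cap B\cap C$.*

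**Proof.** Let $u=\min(A\cap B)$ and $v=\max(B\cap C)$. It suffices to prove $u\le v$. Indeed, reversing all words and exchanging $L$ with $R$ then gives $\min(B\cap C)\le\max(A\cap B)$. So the join of the two minima lies in both intervals.

Suppose $u\not\le v$. We shall find a $G(\eta)$-wall with both ends in $B$, contradicting Lemma 2.1(a).

Choose $(p,q)\in\operatorname{Inv}(u)\setminus\operatorname{Inv}(v)$ with $q-p$ minimal, and let $p<m<q$. By minimality, each of $(p,m)$ and $(m,q)$ that is an inversion of $u$ is an inversion of $v$. They cannot both be inversions of $v$, and they cannot both be non-inversions of $u$. So exactly one of them is an inversion, and it is the same one in both words. Thus $m$ precedes $p$ and $q$ in both words, or follows them in both words.

It follows that the factor of $u$ from $q$ to $p$ contains adjacent letters $ba$ with $a\le p<q\le b$. Likewise, the factor of $v$ from $p$ to $q$ contains adjacent letters $cd$ with $c\le p<q\le d$. By Lemma 2.1, the corresponding edges are unshielded, and
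$$(a,b)\in G(\xi)\cup G(\eta),\qquad (c,d)\in G(\eta)\cup G(\zeta).$$
Hence $b$ is started at $\eta$ and $c$ is unfinished at $\eta$. That is, $(c,b)\in G(\eta)$.

Assign a height $h(m)$ to each letter $c\le m\le b$ as follows.

- Put $h(c)=h(b)=0$.
- For $c<m<q$, put $h(m)=-1$ if $m$ precedes $c$ in $v$, and $h(m)=1$ otherwise.
- For $p<m<b$, put $h(m)=-1$ if $m$ precedes $b$ in $u$, and $h(m)=1$ otherwise.

The last two rules agree when $p<m<q$. Since the edges at $ba$ and $cd$ are unshielded, no letter of height $-1$ lies in $L$, and no letter of height $1$ lies in $R$.

Write $B=[T_0,T_1]$. We claim that *if $i\ne j$ and $h(i)\le0\le h(j)$, then some word of $B$ has $i$ before $j$.* If $i,j<q$, take $v$. If $i,j>p$, take $u$. Two cases remain.

- Suppose $i\le p$ and $j\ge q$. In $v$ the letter $i$ precedes $q$, and in $u$ the letter $q$ precedes or equals $j$. These are non-inversions, so they persist in $T_0\le u,v$. Thus $T_0$ has $i$ before $j$.
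- Suppose $j\le p$ and $i\ge q$. In $u$ the letter $i$ precedes $p$, and in $v$ the letter $p$ precedes or equals $j$. These are inversions, so they persist in $T_1\ge u,v$. Thus $T_1$ has $i$ before $j$.

Write $i\prec j$ if $i$ precedes $j$ in both $T_0$ and $T_1$. The words of $B$ are exactly the linear extensions of $\prec$. Let $X$ consist of the letters of height $-1$, together with all letters strictly below a letter of height $-1$ or $0$. Then $X$ is an order ideal. By the claim, it contains no letter of height $0$ or $1$, and $c$ and $b$ are incomparable.

So we may list $X$, then $c$ and $b$ in either order, and then the remaining letters, to obtain two words of $B$. They are joined by an edge with pair $(c,b)\in G(\eta)$. The letters of height $-1$ lie on its left and those of height $1$ on its right, so it is unshielded. This is the required wall. $\square$

**Proposition 2.3.** *$W$ is a ranked poset of rank $n$ with $\hat0$ and $\hat1$. Fix states $0=\xi^0\le\dots\le\xi^m=(n_1,\dots,n_k)$, and let $G=\bigcup_iG(\xi^i)$. The map $T\mapsto\big((\xi^i,[T]_{\xi^i})\big)_i$ is a bijection from the words $T\le Z$ all of whose descents are $G$-walls to the flags with these states.*

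**Proof.** Transitivity is Lemma 2.2, and antisymmetry is clear. At the two extreme states $G(\xi)$ is empty, so there is a single class. This gives $\hat0$ and $\hat1$.

The classes in any multichain are pairwise intersecting intervals of a lattice, and their minima are at most $Z$. The join $T$ of these minima is therefore at most $Z$ and is the minimum of their common intersection. For a flag, Lemma 2.1(b,c) shows that $T$ is the only word in this intersection all of whose descents are $G$-walls. This gives the bijection.

Finally, the same word $T$ refines any relation $(\xi,A)\le(\eta,B)$ through all intermediate states. So $\sum_a\xi_a$ is a rank function. $\square$

**Example 2.4.** Let $L=R=\emptyset$. Split $[k]$ into consecutive increasing words $A_1,\dots,A_r$, and let $Z=A_r\cdots A_1$. The words $T\le Z$ are the shuffles of $A_1,\dots,A_r$. By Lemma 2.1(a), a class records the relative order of the pairs in $G(\xi)$. An element of $W$ is thus a state together with, for each $i<j$, a shuffle of the unfinished letters of $A_i$ with the started letters of $A_j$. All these shuffles must be induced by a single word $T$.

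For $r=2$ and all $n_a=1$, a covering deletes a letter of $A_1$ or inserts a letter of $A_2$. So $W$ is Greene's poset. For general multiplicities, write each $a\in A_1$ consecutively $n_a-\xi_a$ times and each $b\in A_2$ consecutively $\xi_b$ times. This gives the shuffles of multisets, and $r>2$ gives the shuffles of several words, both studied in [He2].

## 3. A tiling by skew shapes

A *tile* of a rank-$n$ poset $P$ is an order-preserving and rank-preserving map $\tau:Y(\theta)\to P$, where $\theta$ is a skew shape with $n$ cells. A family of tiles $\tau_j:Y(\theta_j)\to P$ is a *tiling* if every flag of $P$ equals $\tau_j(y)$ for exactly one pair $(j,y)$ with $y$ semistandard. Counting flags then gives $F_P=\sum_js_{\theta_j}$. A *column tiling* is a tiling in which no shape has two cells in the same row.

Let $\mathcal T$ be the set of words $T\le Z$ with no shielded descent. For $T=T(1)\cdots T(k)$ in $\mathcal T$, define a skew shape $\theta(T)$ as follows. Its rows, from top to bottom, have lengths $n_{T(1)},\dots,n_{T(k)}$. Rows $i$ and $i+1$ share exactly one column if $T(i)>T(i+1)$, and no column otherwise. The components of $\theta(T)$ are ribbons, one for each maximal decreasing run of $T$.

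For $y\in Y(\theta(T))$, let $\xi_a$ be the number of cells of $\theta(T)$ that $y$ contains in the row of the letter $a$. Put $\tau_T(y)=(\xi,[T]_\xi)$.

**Theorem 3.1.** *The tiles $\tau_T$, for $T\in\mathcal T$, form a tiling of $W$. In particular,*
$$F_W=\sum_{T\in\mathcal T}s_{\theta(T)}. \tag{2}$$

**Proof.** Fix $T\in\mathcal T$ and states $\xi^0\le\dots\le\xi^m$ as in Proposition 2.3. Fill the row of each letter $a$ in weakly increasing order, using $\xi^i_a-\xi^{i-1}_a$ entries equal to $i$.

This filling is semistandard if and only if, for every descent $ba$ of $T$, the first entry in the row of $b$ is less than the last entry in the row of $a$. This inequality says that at some $\xi^i$ the letter $b$ is started while $a$ is unfinished. In other words, it says that $(a,b)\in G=\bigcup_iG(\xi^i)$.

Thus the filling is semistandard exactly when all descents of $T$ are $G$-walls. Proposition 2.3 completes the proof. $\square$

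Let $NC_{k+1}$ be the lattice of noncrossing partitions of $\{0,1,\dots,k\}$.

**Proposition 3.2.** *If all $n_a=1$, $L=[k]$, $R=\emptyset$ and $Z=k\cdots21$, then $W\cong NC_{k+1}$.*

**Proof.** Regard states as subsets $S\subseteq[k]$. Let $p_T(v)$ be the largest letter smaller than $v$ that stands to the left of $v$ in the word $0T$. The function $p=p_T$ satisfies
$$p(v)<m<v\ \Longrightarrow\ p(m)\ge p(v). \tag{3}$$
So the arcs $\{p(v),v\}$ form a noncrossing tree. Let $\varphi(S,[T]_S)\in NC_{k+1}$ be the partition into components formed by the arcs with $v\in S$.

A shielded exchange does not change $p$. An unshielded exchange $ab\to ba$ changes only $p(b)$, from $a$ to $p(a)$. This leaves the components unchanged unless $b\in S$ and $a\notin S$, that is, unless $(a,b)\in G(S)$. So $\varphi$ is well defined, and it preserves order and rank.

Next take a maximal chain of $NC_{k+1}$. When it merges blocks $B$ and $B'$ with $\min B<v=\min B'$, put $p(v)=\max\{i\in B:i<v\}$, as in [St3]. We check (3). Suppose two arcs cross, and consider the merger that creates the later one, say $\{p(v),v\}$. The earlier arc must lie in $B$ or $B'$, since the merged partition is noncrossing. But it has an endpoint strictly between $p(v)$ and $v$, and neither $B$ nor $B'$ contains such a point.

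Starting from the word $0$, insert $v=1,\dots,k$ in turn, each immediately after $p(v)$. By (3), every $m$ with $p(v)<m<v$ is a descendant of $p(v)$ in the tree, and so lies to the right of $p(v)$. Hence the resulting word $0T$ has $p_T=p$. Thus $\varphi$ is surjective on maximal chains, and therefore on flags of every type.

Here $\mathcal T$ is the set of $231$-avoiding permutations. Taking decreasing runs as blocks is a bijection from $\mathcal T$ to the noncrossing partitions $\pi$ of $[k]$ [Re]. So (2) gives $F_W=\sum_\pi e_{\operatorname{type}(\pi)}$, which equals $F_{NC_{k+1}}$ by [St3]. It follows that $\varphi$ is bijective on flags of every type, and hence is an isomorphism. $\square$

## 4. Local actions from tilings

**Theorem 4.1.** *Let $P$ be a finite ranked poset with $\hat0$ and $\hat1$.*

(a) *If $P$ has a tiling, then it has a concordant local action over $\mathbf Q$.*

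(b) *$P$ has an $\omega$-concordant local action that permutes the maximal chains if and only if it has a column tiling. The orbits correspond to the tiles.*

**Proof.** (a) Standard tableaux are semistandard. So the maximal chains of $P$ correspond bijectively to the pairs $(j,U)$ with $U$ standard of shape $\theta_j$. Let $S_n$ act on each tile by (1). As chains in $Y(\theta_j)$, the tableaux $U$ and $U'$ differ only at rank $i$, so the action is local.

Let $t$ be a flag of type $\gamma$. Then
$$V_t=\bigoplus_{(j,y):\ \tau_j(y)=t}V_{j,y}, \tag{4}$$
where $y$ ranges over all flags of $Y(\theta_j)$, and $V_{j,y}$ is spanned by the standard tableaux refining $y$. By (1), the $S_\gamma$-module $V_{j,y}$ is the outer tensor product of the modules of the shapes $y_i/y_{i-1}$.

The module of a skew shape contains the trivial representation once if the shape is a horizontal strip, and not at all otherwise. Hence $\dim V_t^{S_\gamma}$ is the number of pairs $(j,y)$ in (4) with $y$ semistandard. This number is $1$.

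(b) Let $\theta$ be a union of columns of lengths $\nu_1,\nu_2,\dots$, no two sharing a row. Then $Y(\theta)$ is the lattice of submultisets of $\{1^{\nu_1},2^{\nu_2},\dots\}$, and its maximal chains are the words of content $\nu$. The group $S_n$ acts on these words locally by permuting positions.

The words refining a flag $y$ form a single $S_\gamma$-orbit. Their span contains the sign representation once if no letter is repeated within a step of $y$, and not at all otherwise. The former condition says that $y$ is semistandard.

Consider any family of tiles of such shapes that covers each maximal chain of $P$ exactly once. By (4), the resulting permutation action is $\omega$-concordant if and only if the family is a tiling.

It remains to show that every local permutation action arises from such a family. By Proposition 1.3, each orbit can be identified equivariantly with the set of words of some content $\nu$. Let $N$ be a submultiset of size $r$. The words that begin with an arrangement of $N$ form one orbit of $S_r\times S_{n-r}$. By locality, their chains share an element $\tau(N)$ of rank $r$. The map $\tau$ is the required tile. $\square$

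**Remark 4.2.** Under an $R^*S$-labeling, $S_n$ acts by permuting label sequences. The multiplicity of the sign representation in $V_t$ is the number of chains through $t$ whose labels increase strictly within each step of $t$. The $R^*$ condition makes this number $1$. So the action is $\omega$-concordant, and Theorem 4.1(b) gives a column tiling. This recovers [SiSt, Theorem 4.4(b)].

**Theorem 4.3.** *Let $W=W(n_1,\dots,n_k;L,R,Z)$ be any generalized poset of shuffles.*

(a) *$W$ has a concordant local action of $S_n$ over $\mathbf Q$, with characteristic $F_W=\sum_{T\in\mathcal T}s_{\theta(T)}$. Every interval $I$ of $W$ is flag-symmetric and carries a local action with characteristic $F_I$.*

(b) *If all $n_a=1$, then $W$ has an $\omega$-concordant local permutation action. Its orbits are indexed by $\mathcal T$, and its characteristic is*
$$\omega F_W=\sum_{T\in\mathcal T}h_{\nu(T)},$$
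*where $\nu(T)$ lists the lengths of the maximal decreasing runs of $T$.*

(c) *If some $n_a\ge2$ and $Z$ is not the identity, then no permutation action on $W$ is concordant or $\omega$-concordant.*

**Proof.** Parts (a) and (b) follow from Theorem 3.1, Theorem 4.1 and Lemma 1.1.

For (c), let $\epsilon_a$ denote a unit vector and $I_0$ the identity word. If $n_a\ge2$, then $G(\epsilon_a)=G(2\epsilon_a)$. So the interval from $\hat0$ to $(2\epsilon_a,[I_0])$ is a three-element chain. A permutation action on its single maximal chain does not contain the sign representation. This excludes $\omega$-concordance.

Since $Z\ne I_0$, some word $T\le Z$ is obtained from $I_0$ by exchanging two letters $b$ and $b+1$. Put $\xi=(n_b-1)\epsilon_b$ and $\zeta=\xi+\epsilon_b+\epsilon_{b+1}$. The edge from $I_0$ to $T$ is free at $\xi$ and at $\zeta$, but is a wall at $\xi+\epsilon_{b+1}$. The rank-two interval from $(\xi,[I_0])$ to $(\zeta,[I_0])$ therefore has at least three middle elements: two with state $\xi+\epsilon_{b+1}$, and one with state $\xi+\epsilon_b$. An involution of these elements has at least two orbits. This excludes concordance. $\square$

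In the remaining case $Z=I_0$, the poset $W$ is a product of chains, and permuting positions gives a concordant permutation action.

For Greene's poset, $\binom Mr\binom Nr$ shuffles have $r$ descents, and no run is longer than two. So (b) becomes
$$\omega F_{W_{MN}}=\sum_r\binom Mr\binom Nr h_2^{\,r}h_1^{M+N-2r},$$
which is [SiSt, Corollary 4.5]. The choice of parameters in Proposition 3.2 gives the parking function character of [St3].

## 5. Posets with no such action

A poset is *locally self-dual* if all its intervals are self-dual. Such a poset is locally rank-symmetric, hence flag-symmetric. To show that a poset is Cohen–Macaulay, it suffices to check that the proper part of every interval of rank $r$ is $(r-3)$-connected.

**Theorem 5.1.** *For every $n\ge4$ there is a locally self-dual Cohen–Macaulay poset $P$ of rank $n$ for which $F_P$ is not Schur positive. For $n\neq5$ it can be chosen to be a lattice. In particular, no representation of $S_n$ has characteristic $F_P$ or $\omega F_P$.*

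The bound $n\ge4$ is best possible. In lower ranks the Schur coefficients are entries of the flag $h$-vector, and these are nonnegative for Cohen–Macaulay posets.

**Proof.** We first construct a lattice of rank four. Let
$$E=\{12,\,21,\,13,\,31,\,23,\,32,\,14,\,41\}.$$
As a bipartite graph on two copies of $[4]$, this is a hexagon with two pendant edges, and it is symmetric under $ij\mapsto ji$.

Let $Q$ be the poset of rank four with atoms $x$ and $p_{ij}$ $(ij\in E)$, rank-two elements $y_j$ and $w_i$, and coatoms $z_i$ and $q_j$, where $i,j\in[4]$. The coverings in its proper part are
$$x\lessdot y_j,\quad x\lessdot w_i,\quad w_i\lessdot z_i,\quad y_j\lessdot q_j,\qquad\text{and}\qquad p_{ij}\lessdot w_i,\quad y_j\lessdot z_i\ \ (ij\in E).$$
Its intervals of rank three are all self-dual:

- $[p_{ij},\hat1]$ and $[\hat0,q_j]$ are chains;
- $[\hat0,z_i]$ is self-dual under $x\leftrightarrow w_i$ and $p_{ij}\leftrightarrow y_j$;
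- $[x,\hat1]$ is self-dual under $y_j\leftrightarrow z_j$ and $w_i\leftrightarrow q_i$.

The proper part of each is a connected graph with no $4$-cycle, so these intervals are lattices.

A finite bounded poset is a lattice if any two elements covering a common element have a join [BjEZ, Lemma 2.1]. Two atoms of $Q$ have join $w_i$ for some $i$, or $\hat1$. Hence $Q$ is a lattice.

The subposet $K=\{\hat0,x,p_{41},y_1,w_4,z_4,q_1,\hat1\}$ has the order-reversing involution
$$\iota:\quad x\leftrightarrow z_4,\qquad p_{41}\leftrightarrow q_1,\qquad y_1\leftrightarrow w_4.$$
Glue $Q$ to its dual $Q^*$ by identifying each $t\in K$ with $\iota(t)^*$. The resulting poset $\Lambda$ is self-dual.

The set $K\setminus\{\hat1\}$ is an order ideal of $Q$, and $K\setminus\{\hat0\}$ is a filter of $Q^*$. An ascending chain in the proper part of $\Lambda$ can therefore enter $K$ only at $w_4$ or $z_4$, and can leave it only at $x$ or $y_1$. It cannot do both. So every chain of $\Lambda$ lies in $Q$ or in $Q^*$, and every interval of rank three is an interval of $Q$ or $Q^*$. Thus $\Lambda$ is locally self-dual.

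Two atoms in $Q$ have the same common upper bounds in $\Lambda$ as in $Q$, and likewise for $Q^*$. An atom of $Q\setminus K$ and an atom of $Q^*\setminus K$ have only $\hat1$ above them both. By the criterion above, $\Lambda$ is a lattice.

Each $p_{ij}$ has a unique upper cover. Deleting these elements retracts the proper parts of $Q$ and $K$ onto cones with apex $x$. The proper part of $\Lambda$ is thus the union of two contractible complexes with contractible intersection, so it is contractible. Its rank-three intervals have connected proper parts, so $\Lambda$ is Cohen–Macaulay.

Counting chains in $Q$ and $Q^*$ and subtracting those in $K$ gives
$$\begin{aligned}F_\Lambda&=m_4+(9+8-2)\,m_{31}+(8+8-2)\,m_{22}+(16+16-3)\,m_{211}+(24+24-4)\,m_{1111}\\&=s_4+14\,s_{31}-s_{22}+s_{211}.\end{aligned}$$

For $r\ge2$, the product of $\Lambda$ with a chain of length $r$ is again a locally self-dual lattice, and it is Cohen–Macaulay [BjGaSt]. Its flag symmetric function is $F_\Lambda h_r$. By Pieri's rule, only the term $-s_{22}$ contributes to $s_{r,2,2}$, so this coefficient is $-1$. This settles all $n\ne5$.

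A second construction works for every $n\ge4$. Let $H$ be a graph on $[n]$ and $q$ a positive integer. For $S\subseteq[n]$, let $\delta(S)$ be the set of edges with exactly one end in $S$. Let $P(H,q)$ consist of the pairs $(S,f)$ with $f:\delta(S)\to\{0,\dots,q-1\}$. Put $(S,f)\le(S',f')$ if $S\subseteq S'$ and $f=f'$ on $\delta(S)\cap\delta(S')$.

This relation is transitive, because $\delta(S)\cap\delta(S'')\subseteq\delta(S')$ whenever $S\subseteq S'\subseteq S''$. The interval from $(S,f)$ to $(S',f')$ is isomorphic to $P(H',q)$, where $H'$ is the subgraph induced on $S'\setminus S$. Complementing $S$ is a self-duality. So $P(H,q)$ is locally self-dual.

Realize the proper part of the Boolean lattice as the sphere $S^{n-2}$ subdivided by the hyperplanes $u_i=u_j$. The proper part of $P(H,q)$ is a union of copies of this sphere, one for each function $f$ from the edges of $H$ to $\{0,\dots,q-1\}$. Two copies share the point $u$ exactly when their functions agree on all edges $ij$ with $u_i\ne u_j$.

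Add the copies in order of increasing size of the support of $f$, starting with $f=0$. The new points of each later copy are those with $u_i\ne u_j$ for every edge $ij$ in its support. They form open regions of a hyperplane arrangement, so we are attaching $(n-2)$-cells. The complex therefore stays $(n-3)$-connected. The same applies to all intervals, so $P(H,q)$ is Cohen–Macaulay.

Finally, take $H=K_{1,n-1}$. The coefficient of $s_{n-2,2}$ is the number of elements of rank two minus the number of atoms, namely
$$(n-1)q^{n-2}+\binom{n-1}2q^2-q^{n-1}-(n-1)q .$$
For $n\geq4$ this is negative when $q$ is large. $\square$

Up to a change of parameter, $F_{P(H,q)}$ is Stanley's symmetric function analogue of the Tutte polynomial [St4].

Even Schur positivity does not guarantee a concordant action. Recall that a poset is *Peck* if it is rank-symmetric, rank-unimodal and strongly Sperner.

**Proposition 5.2.** *If $P$ has a concordant local action, then every interval of $P$ is Peck.*

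**Proof.** By Lemma 1.1 it suffices to treat $P$ itself. Consider the $\mathfrak{sl}_2$-module $(V\otimes(\mathbf Q^2)^{\otimes n})^{S_n}$. Its space of weight $2r-n$ is identified with $V^{S_r\times S_{n-r}}$. This space has a basis of vectors $v_t\in V_{(\hat0,t,\hat1)}$, indexed by the elements $t$ of rank $r$.

The raising operator $D$ acts on this space as $\sum_{i\le r+1}(i,r+1)$, where the last term is the identity. By locality, $Dv_t$ is a combination of the $v_{t'}$ with $t\lessdot t'$. For $r\le n/2$, the map $D^{n-2r}$ is an isomorphism from rank $r$ to rank $n-r$. The existence of such an order-raising operator implies that $P$ is Peck [St1, Lemma 1.1]. $\square$

For example, the subgroup lattice of $\mathbf Z/p^2\times\mathbf Z/p$ is locally self-dual and Cohen–Macaulay, with $F=s_3+p\,s_{21}$. It has an antichain of size $2p$, while its largest rank has size $p+1$. So it has no concordant action.

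**Remark 5.3.** We leave three questions open. We do not know whether a concordant action always implies the existence of a tiling; Theorem 4.1(b) proves this only for sign twists of permutation actions. We have not found a lattice of rank five for Theorem 5.1. Nor do we know whether a locally rank-symmetric supersolvable lattice must have a Schur positive flag symmetric function.

## References

[BjBr] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BjEZ] A. Björner, P. Edelman and G. Ziegler, Hyperplane arrangements with a lattice of regions, *Discrete Comput. Geom.* **5** (1990), 263–288.

[BjGaSt] A. Björner, A. Garsia and R. Stanley, An introduction to Cohen–Macaulay partially ordered sets, in *Ordered Sets*, Reidel, 1982, 583–615.

[CaFo] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.

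[E] R. Ehrenborg, On posets and Hopf algebras, *Adv. Math.* **119** (1996), 1–25.

[Gr] C. Greene, Posets of shuffles, *J. Combin. Theory Ser. A* **47** (1988), 191–206.

[He1] P. Hersh, Deformation of chains via a local symmetric group action, *Electron. J. Combin.* **6** (1999), R27.

[He2] P. Hersh, Two generalizations of posets of shuffles, *J. Combin. Theory Ser. A* **97** (2002), 1–26.

[PiPo] V. Pilaud and V. Pons, Permutrees, *Algebraic Combinatorics* **1** (2018), 173–224.

[Ra] A. Ram, Seminormal representations of Weyl groups and Iwahori–Hecke algebras, *Proc. London Math. Soc.* **75** (1997), 99–133.

[Re] N. Reading, Noncrossing arc diagrams and canonical join representations, *SIAM J. Discrete Math.* **29** (2015), 736–750.

[SiSt] R. Simion and R. Stanley, Flag-symmetry of the poset of shuffles and a local action of the symmetric group, *Discrete Math.* **204** (1999), 369–396.

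[St1] R. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, *SIAM J. Algebraic Discrete Methods* **1** (1980), 168–184.

[St2] R. Stanley, Flag-symmetric and locally rank-symmetric partially ordered sets, *Electron. J. Combin.* **3**(2) (1996), R6.

[St3] R. Stanley, Parking functions and noncrossing partitions, *Electron. J. Combin.* **4**(2) (1997), R20.

[St4] R. Stanley, Graph colorings and related symmetric functions: ideas and applications, *Discrete Math.* **193** (1998), 267–286.

[V] A. M. Vershik, Local stationary algebras, *Amer. Math. Soc. Transl.* (2) **148** (1991), 1–13.
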